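\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sah}{\mathcal{S}}
\newcommand{\funSah}{\mathfrak{S}}
\newcommand{\funC}{\mathfrak{C}}
\newcommand{\SST}{\Sigma\mathrm{ST}}
\newcommand{\tPt}{\widetilde{\mathrm{Pt}}}
\newcommand{\tcP}{\widetilde{\mathcal{P}}}
\newcommand{\Spp}{\mathbf{Sp}}
\newcommand{\Dip}{\mathrm{Dip}}
\newcommand{\apt}{\mathrm{apt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
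\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Higher Spherical Scissors Congruence and the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klang, Kuijper, Malkiewich, Mehrle and Wittich showed that Sah's Hopf algebra of spherical polytopes is $\pi_0$ of an $(E_\infty,E_1)$-Hopf algebra spectrum built from scissors congruence $K$-theory. We give a short proof. Configurations of points labelled by orthogonal subspaces define a functor from finite pointed complexes to commutative ring spectra. It takes wedges to smash products and the circle to their spectrum, so the cogroup structure of the circle supplies the whole Hopf algebra structure. As a consequence, the antipode is induced by taking orthogonal complements of flags.
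\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Scissors congruence identifies two polytopes when one can be cut into finitely many pieces that reassemble, after isometries, into the other. Dehn solved Hilbert's third problem by finding an invariant of this relation that pairs each edge with its dihedral angle. On a sphere, a face and the angle along it are both spherical polytopes, so the Dehn invariant becomes a coproduct. More precisely, let $\tcP(S^{n-1})$ be the scissors congruence group of $S^{n-1}$ modulo suspensions. Sah \cite{Sah} proved that the join and the Dehn invariant make $\bigoplus_{n\geq0}\tcP(S^{n-1})$ a commutative Hopf algebra, the \emph{Sah algebra}.

Zakharevich's $K$-theory \cite{Zak} refines scissors congruence groups to spectra. Write $\widetilde K(\mathcal P^{S^{n-1}}_{O(n)})$ for the spectrum refining $\tcP(S^{n-1})$, as in \cite{Mal}. The purpose of this paper is to give a simpler proof of the following theorems of Klang, Kuijper, Malkiewich, Mehrle and Wittich \cite{KKMMW}.

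\begin{lettertheorem}[Theorem \ref{thm:hopf}]\label{A}
The spectral Sah algebra $\Sah=\bigvee_{n\geq0}\widetilde K(\mathcal P^{S^{n-1}}_{O(n)})$ admits the structure of a commutative Hopf algebra in the $\infty$-category of spectra.
\end{lettertheorem}

\begin{lettertheorem}[Theorem \ref{thm:pi0}]\label{B}
The resulting Hopf algebra $\pi_0(\Sah)$ is isomorphic to the Sah algebra.
\end{lettertheorem}

The proof of Theorem \ref{A} in \cite{KKMMW} has three stages. A coaction of the little intervals operad on suspended Tits complexes is constructed by hand, and shown to be continuous, coassociative and multiplicative. The shear map is then shown to be invertible on homology, using the Solomon--Tits theorem and Sah's decomposition of a sphere by a simplex and its dual. Finally, a companion paper transports the bialgebra from a model category to an $\infty$-category.

We replace all three stages by one construction. For a pointed space $X$ and an inner product space $V$, let $C_V(X)$ be the space of finite subsets of $X$ labelled by the summands of an orthogonal decomposition of $V$, with every configuration that meets the basepoint collapsed. Then
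\[
 C_V(X\vee Y)\cong\bigvee_{U\subseteq V}C_U(X)\wedge C_{U^\perp}(Y),
\]
because a configuration in a wedge is a pair of configurations. Moreover $C_V(S^1)$ is the doubly-suspended Tits complex, because points of an interval are ordered and an ordered orthogonal decomposition is a flag. After desuspending by $V$ and taking the colimit over $V$, we obtain a functor to commutative ring spectra that preserves finite coproducts and sends $S^1$ to $\Sah$. The circle is a cogroup, and a cogroup in commutative ring spectra is a commutative Hopf algebra.

This proves Theorem \ref{A} without computing any homology. For Theorem \ref{B} we use the classical description of the Steinberg module by spherical simplices, as \cite{KKMMW} does, but we do not need Sah's theorem. We also find that orthogonal complementation induces the antipode (Corollary \ref{cor:antipode}), a point left open in \cite[Remark 7.3]{KKMMW}. For completeness, the last section recovers the application given in \cite{KKMMW}.

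\begin{lettertheorem}[Corollary \ref{cor:free}]\label{C}
The free commutative algebra on $\bigoplus_{k\geq0}\Lambda^{2k+1}(\R/\Q)$, with the $k$-th summand in homotopical degree $2k$ and dimension $n=2$, embeds in $\pi_*(\Sah)\otimes\Q$.
\end{lettertheorem}

\begin{remark}
The ingredients of the argument are not new. Configurations labelled by orthogonal subspaces are Segal's model for connective $K$-homology \cite{Seg}, and $C_V$ is a version, with discrete labels, of the rank subquotients of Rognes \cite{Rog} and Arone and Lesh \cite{AL}. Evaluating on the circle is a bar construction. That the bar construction of an augmented commutative algebra is a Hopf algebra is classical; see \cite{Fre} for $E_\infty$-algebras in chain complexes, and \cite{Cat} for bar constructions in scissors congruence.

The closest precedent for the method concerns general linear groups. Galatius, Kupers and Randal-Williams identify split buildings with iterated bar constructions \cite[Section 5.4]{GKRW}, and Kupers, Rudenko and Sierra treat them as $E_k$-coalgebras in $E_\infty$-algebras \cite[Section 4]{KRS}. In that setting the split building differs from the Tits building. Our contribution is to notice that, since the two coincide for orthogonal splittings, this mechanism gives all of Theorem \ref{A}.

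From \cite{KKMMW} we keep the use of diagrams indexed by inner product spaces, an idea credited there to Kupers. We also keep their computation of the coproduct of an apartment by halving a cube; a simplicial counterpart appears in \cite{PP}.
\end{remark}

\section{The spectral Sah algebra}

This section fixes definitions and states the three general facts about $\infty$-categories that we use. Topological spaces are $k$-spaces, orthogonal groups are discrete, and $\Spp$ is the $\infty$-category of spectra. For $U\subseteq V$ we write $V\ominus U$ for the orthogonal complement.

\subsection{The Tits complex and the spectral Sah functor}

Let $\Dip$ be the groupoid of finite-dimensional real inner product spaces and isometric isomorphisms, symmetric monoidal under $\oplus$. The functor $V\mapsto\Sigma^\infty S^V$ is symmetric monoidal with invertible values, so its dual $V\mapsto\Sph^{-V}$ is symmetric monoidal too.

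\begin{definition}
The \emph{doubly-suspended Tits complex} $\SST(V)$ is the realization of the pointed simplicial set whose non-base $k$-simplices are the flags
\[
 0=U_0\subseteq U_1\subseteq\dots\subseteq U_k=V.
\]
Faces delete a subspace and degeneracies repeat one. A flag that no longer runs from $0$ to $V$ is read as the basepoint. The \emph{spectral Sah functor} $\funSah\colon\Dip\to\Spp$ and the \emph{spectral Sah algebra} are
\[
 \funSah(V)=\Sph^{-V}\wedge\SST(V),\qquad
 \Sah=\colim_{\Dip}\funSah\simeq\bigvee_{n\geq0}\big(\Sph^{-\R^n}\wedge\SST(\R^n)\big)_{hO(n)}.
\]
\end{definition}

This is the definition of $\Sah$ in \cite[Section 2]{KKMMW}. The notation of the introduction is justified by Malkiewich's theorem \cite{Mal} that the $n$-th summand is equivalent to $\widetilde K(\mathcal P^{S^{n-1}}_{O(n)})$.

\subsection{Day convolution}

The groupoid of triples $(U,U',U\oplus U'\cong V)$ is equivalent to the set of subspaces of $V$. Hence Day convolution on $\Fun(\Dip,\Spp)$ is given by
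\[
 (F\boxtimes F')(V)=\bigvee_{U\subseteq V}F(U)\wedge F'(V\ominus U).
\]
Its unit has value $\Sph$ at $0$ and vanishes elsewhere. We use the following property of Day convolution.

\begin{itemize}
\item[(F1)] The $\infty$-category $\CAlg(\Fun(\Dip,\Spp))$ is equivalent to that of lax symmetric monoidal functors $\Dip\to\Spp$ \cite[Example 2.2.6.9]{HA}, and $\colim\colon\Fun(\Dip,\Spp)\to\Spp$ is symmetric monoidal \cite[Section 3]{BMS}.
\end{itemize}

\subsection{Hopf algebras and cogroups}

\begin{definition}
A \emph{commutative Hopf algebra}, or $(E_\infty,E_1)$-Hopf algebra, in a symmetric monoidal $\infty$-category $\mathcal C$ is an $E_1$-coalgebra $H$ in $\CAlg(\mathcal C)$ whose shear map
\[
 (\mu\otimes\id)\circ(\id\otimes\delta)\colon H\otimes H\to H\otimes H
\]
is an equivalence. Here $\mu$ is the multiplication and $\delta$ the comultiplication.
\end{definition}

Similarly, a \emph{cogroup} in an $\infty$-category with finite coproducts is an $E_1$-coalgebra for the cocartesian monoidal structure whose shear map, formed with the fold map in place of $\mu$, is an equivalence. A functor that preserves finite coproducts is symmetric monoidal for the cocartesian structures, and so preserves cogroups.

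\begin{itemize}
\item[(F2)] The tensor product on $\CAlg(\mathcal C)$ is cocartesian: the unit is initial, $\otimes$ is the coproduct, and $\mu$ is the fold map \cite[Proposition 3.2.4.7]{HA}.
\end{itemize}

Thus commutative Hopf algebras in $\mathcal C$ are exactly the cogroups in $\CAlg(\mathcal C)$, and the antipode is the coinverse.

Let $\mathcal W$ be the ordinary category of spaces homeomorphic to realizations of finite pointed simplicial sets, with all continuous pointed maps. Let $\mathbf W$ be the full subcategory of the $\infty$-category of pointed spaces on the same objects. Finite coproducts in $\mathbf W$ are wedges. Since $\mathcal W$ is closed under reduced cylinders, \cite[Proposition 1.3.4.7]{HA} gives the following.

\begin{itemize}
\item[(F3)] A functor from $\mathcal W$ to an $\infty$-category that inverts pointed homotopy equivalences factors, essentially uniquely, through $\mathbf W$.
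\end{itemize}

\begin{example}\label{ex:circle}
The circle $S^1=[0,1]/\{0,1\}$ is a cogroup in $\mathbf W$, because it corepresents the loop space, which is naturally a grouplike $E_1$-space. Its comultiplication is the pinch map $p\colon S^1\to S^1\vee S^1$, which stretches $[0,\frac12]$ over the first circle and $[\frac12,1]$ over the second. Its coinverse is $t\mapsto1-t$. Its shear map induces the automorphism $x\mapsto x$, $y\mapsto xy$ of the free group $\pi_1(S^1\vee S^1)$.
\end{example}

\section{Configurations labelled by subspaces}

In this section we define the spaces $C_V(X)$ and evaluate them on wedges and on the circle. Everything here takes place in ordinary categories.

\begin{construction}\label{cons}
A \emph{decomposition} of $V\in\Dip$ is a set $\lambda$ of nonzero, pairwise orthogonal subspaces with sum $V$. Let $X$ be a pointed space. If $\kappa$ refines $\lambda$, the surjection $\kappa\to\lambda$ induces a diagonal map $X^{\wedge\lambda}\to X^{\wedge\kappa}$. Define $C_V(X)$ to be the ordinary colimit in pointed spaces
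\[
 C_V(X)=\colim_\lambda X^{\wedge\lambda}.
\]
The zero space has only the empty decomposition, so $C_0(X)=S^0$. The identifications $X^{\wedge\lambda}\wedge X^{\wedge\lambda'}=X^{\wedge(\lambda\sqcup\lambda')}$ induce a product
\begin{equation}\label{eq:product}
 C_U(X)\wedge C_V(X)\to C_{U\oplus V}(X).
\end{equation}
Disjoint union is associative, commutative and unital, so $V\mapsto C_V(X)$ is a lax symmetric monoidal functor, naturally in $X$.
\end{construction}

A non-base point of $X^{\wedge\lambda}$ is a function $\lambda\to X\setminus\{*\}$. Let $V_x$ be the sum of the subspaces that it sends to $x$. The family $(V_x)$ is unchanged by refinement, and the given function is a refinement of the function $V_x\mapsto x$ on the nonzero $V_x$. So the non-base points of $C_V(X)$ are exactly the \emph{configurations}: the families of pairwise orthogonal subspaces with
\[
 V=\bigoplus_{x\in X\setminus\{*\}}V_x.
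\]
We call $V_x$ the \emph{label} at $x$. The product \eqref{eq:product} adds labels pointwise. A map $X\to Y$ moves the labels and adds those that collide, and the result is the basepoint if a nonzero label lands on the basepoint of $Y$.

\begin{lemma}\label{lem:config}
Let $X,Y\in\mathcal W$.
\begin{enumerate}
\item The space $C_V(X)$ admits the structure of a pointed CW complex.
\item The functor $C_V$ preserves pointed homotopies.
\item We have $C_V(*)=*$ for $V\neq0$. The inclusions of $X$ and $Y$ in $X\vee Y$, followed by the product, give a homeomorphism
\[
 \bigvee_{U\subseteq V}C_U(X)\wedge C_{V\ominus U}(Y)\xrightarrow{\ \cong\ }C_V(X\vee Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Realization commutes with colimits and smash products. So for a pointed simplicial set $K$ there is a natural homeomorphism, compatible with the products,
\begin{equation}\label{eq:realize}
 C_V(|K|)\cong\big|[k]\mapsto C_V(K_k)\big|.
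\end{equation}
This proves (1). For (2), a pointed homotopy $h_t$ gives homotopies $h_t^{\wedge\lambda}$ that commute with the diagonals. They pass to the colimit because $[0,1]_+\wedge-$ preserves colimits.

The first claim of (3) is immediate. By \eqref{eq:realize}, it is enough to prove the second for pointed sets. There the inverse sends a configuration to its restrictions to $X$ and $Y$, in the summand indexed by $U=\bigoplus_{x\in X\setminus\{*\}}V_x$.
\end{proof}

\begin{lemma}\label{lem:circle}
There is a homeomorphism $\SST(V)\cong C_V(S^1)$, natural in $V$. It takes the interior point $(t_0,\dots,t_k)$ of the simplex $0=U_0\subsetneq\dots\subsetneq U_k=V$ to the configuration with label $U_i\ominus U_{i-1}$ at $t_0+\dots+t_{i-1}$, for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Let $K=\Delta^1/\partial\Delta^1$, and identify $|K|$ with $S^1$ using the barycentric coordinate of the vertex $0$. The non-base elements of $K_k$ are the monotone surjections $\sigma_1,\dots,\sigma_k\colon[k]\to[1]$, where $\sigma_i(j)=1$ exactly when $j\geq i$. Send a configuration $(V_\sigma)\in C_V(K_k)$ to the flag
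\[
 U_j=\bigoplus_{\sigma(j)=1}V_\sigma=V_{\sigma_1}\oplus\dots\oplus V_{\sigma_j},\qquad0\leq j\leq k.
\]
This is a bijection onto the flags from $0$ to $V$, with inverse $V_{\sigma_i}=U_i\ominus U_{i-1}$.

A simplicial operator $\theta\colon[l]\to[k]$ moves the label at $\sigma$ to $\sigma\theta$. The result is the basepoint exactly when $\sigma\theta$ is constant for some $\sigma$ with $V_\sigma\neq0$, that is, when $U_{\theta(0)}\neq0$ or $U_{\theta(l)}\neq V$. Otherwise its flag is $(U_{\theta(j)})_j$. So the bijection is simplicial, and we apply \eqref{eq:realize}. The formula holds because $\sigma_i$ sends $(t_0,\dots,t_k)$ to the point $t_0+\dots+t_{i-1}$ of $S^1$.
\end{proof}

\section{The spectral Sah algebra is Hopf}

We now pass to spectra and prove Theorem \ref{A}.

\begin{proposition}\label{prop:functor}
The formula $\funC(X)(V)=\Sph^{-V}\wedge C_V(X)$ defines a functor
\[
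 \funC\colon\mathbf W\to\CAlg(\Fun(\Dip,\Spp))
\]
that preserves finite coproducts.
\end{proposition}

\begin{proof}
Let $\mathrm{CW}_*$ be the ordinary category of pointed spaces admitting a pointed CW structure. The functor
\[
 \Dip\times\mathrm{CW}_*\to\Spp,\qquad(V,Z)\mapsto\Sph^{-V}\wedge\Sigma^\infty Z
\]
is symmetric monoidal. Compose it with $V\mapsto(V,C_V(X))$, which by Construction \ref{cons} and Lemma \ref{lem:config}(1) is a lax symmetric monoidal functor of ordinary categories, strictly natural in $X\in\mathcal W$. By (F1) this defines $\funC$ on $\mathcal W$. Equivalences of commutative algebras in diagrams are detected on their values, so $\funC$ inverts pointed homotopy equivalences by Lemma \ref{lem:config}(2). By (F3) it factors through $\mathbf W$.

By (F2), it remains to show that the unit map of $\funC(*)$ and the product map $\funC(X)\boxtimes\funC(Y)\to\funC(X\vee Y)$ are equivalences. The first holds because $C_0(*)=S^0$ and $C_V(*)=*$ for $V\neq0$. At $V$, the second map is the smash product of $\Sph^{-V}$ with the homeomorphism of Lemma \ref{lem:config}(3).
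\end{proof}

\begin{theorem}\label{thm:hopf}
The diagram $\funSah$ is a commutative Hopf algebra in $\Fun(\Dip,\Spp)$, and its colimit $\Sah$ is a commutative Hopf algebra in $\Spp$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:functor} and Example \ref{ex:circle}, $\funC(S^1)$ is a cogroup in commutative algebras, that is, a commutative Hopf algebra. Its underlying diagram is $\funSah$ by Lemma \ref{lem:circle}. The colimit functor is symmetric monoidal by (F1), so it preserves commutative Hopf algebras.
\end{proof}

The structure maps can be read off from the proof. The multiplication is induced by \eqref{eq:product}, and the comultiplication by
\begin{equation}\label{eq:coproduct}
 C_V(S^1)\xrightarrow{C_V(p)}C_V(S^1\vee S^1)\cong\bigvee_{U\subseteq V}C_U(S^1)\wedge C_{V\ominus U}(S^1).
\end{equation}
The unit and counit are the inclusion of, and projection onto, the summand $n=0$. All of these come from maps of diagrams, so they respect the grading of $\Sah$ by $n$.

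\begin{corollary}\label{cor:antipode}
The antipodes of $\funSah$ and $\Sah$ are induced by the involution of $\SST(V)$ given by
\[
 (U_0\subseteq\dots\subseteq U_k;\ t_0,\dots,t_k)\mapsto(V\ominus U_k\subseteq\dots\subseteq V\ominus U_0;\ t_k,\dots,t_0).
\]
\end{corollary}

\begin{proof}
The antipode is the image of the coinverse $t\mapsto1-t$ of $S^1$. This map reverses the order of the labels and of the gaps between them, which under Lemma \ref{lem:circle} is the stated formula.
\end{proof}

\begin{remark}
A configuration on $S^1$ determines the step function $t\mapsto\bigoplus_{s\leq t}V_s$. In these terms \eqref{eq:product} is the product of \cite[Section 4.1]{KKMMW}. The co-operation that \cite[Section 4.2]{KKMMW} assigns to $k$ little intervals is $C_V$ applied to the collapse map $S^1\to\bigvee_kS^1$ onto those intervals. So the two constructions use the same point-set operations.
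\end{remark}

\section{Apartments and the classical Sah algebra}

In this section we prove Theorem \ref{B} by evaluating \eqref{eq:product} and \eqref{eq:coproduct} on apartments. We index these by unordered bases, which keeps signs out of the calculation.

\subsection{The polytope group}

A basis $B$ of $V$ spans a simplex $[B]$ in the unit sphere of $V$. The \emph{reduced polytope group} $\tPt(V)$ is generated by these simplices, subject to two kinds of relation. A simplex is the sum of the pieces in any finite subdivision into simplices, and $[A\sqcup\{v\}]+[A\sqcup\{-v\}]=0$ whenever $A$ is a basis of the hyperplane $v^\perp$. In particular $\tPt(0)=\Z$, generated by $[\varnothing]$.

For $A\subseteq B$, let $B/A$ be the basis of $V\ominus\langle A\rangle$ obtained by orthogonally projecting $B\setminus A$. Thus $[B/A]$ is the link of the face $[A]$.

\begin{definition}
The \emph{Sah algebra} is the group $\colim_{\Dip}\tPt=\bigoplus_{n\geq0}\tcP(S^{n-1})$, with unit and counit given by the summand $n=0$, and with the join and Dehn invariant
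\begin{equation}\label{eq:sah}
 [A]\cdot[B]=[A\sqcup B],\qquad\delta[B]=\sum_{A\subseteq B}[A]\otimes[B/A].
\end{equation}
In the first formula, $A$ and $B$ are bases of the two summands of an orthogonal sum.
\end{definition}

\subsection{Apartments}

Let $B$ be a basis of $V$, let $I=[0,1]$, and put $Q^B=I^B/\partial I^B=(S^1)^{\wedge B}$. Regard $I^B$ as the realization of the poset of subsets of $B$, where $A$ is the vertex with $t_b=0$ for $b\in A$ and $t_b=1$ otherwise. The poset map $A\mapsto\langle A\rangle$ induces the usual \emph{apartment}
\[
 \apt_B\colon Q^B\to\SST(V)\cong C_V(S^1).
\]
Suppose that the distinct coordinates of an interior point $(t_b)$ are $s_1<\dots<s_k$, and put $s_0=0$ and $s_{k+1}=1$. Then $(t_b)$ has weight $s_{j+1}-s_j$ at the vertex $\{b:t_b\leq s_j\}$. By Lemma \ref{lem:circle}, its image is therefore the configuration
\begin{equation}\label{eq:apt}
 V_s=\langle b:t_b\leq s\rangle\ominus\langle b:t_b<s\rangle.
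\end{equation}

Let $n=\dim V$. An ordering of $B$ orients $Q^B$, and so determines an apartment class in the Steinberg module $\St(V)=\widetilde H_n(\SST(V))$. We quote the following classical result, which is also an input to \cite{KKMMW}. It makes no reference to products or coproducts.

\begin{theorem}[{Solomon--Tits, Lee--Szczarba, Sah, Dupont; see \cite{Sol,LS} and \cite[Chapters 2 and 3]{Dup}}]\label{thm:classical}
The space $\SST(V)$ has the homotopy type of a wedge of $n$-spheres. Given an orientation of $V$, there is an isomorphism $\tPt(V)\cong\St(V)$ sending the simplex of an ordered basis to its apartment class if the basis is positively oriented, and to the negative of that class otherwise.
\end{theorem}

Let $c_B\colon S^V\to Q^B$ be the collapse onto the parallelepiped spanned by $B$, so that $\sum t_bb\mapsto(t_b)$ for $(t_b)\in I^B$. The map $\apt_B\circ c_B\colon S^V\to\SST(V)$ has a stable class
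\[
 a_B\in\pi_0\funSah(V).
\]

\begin{corollary}\label{cor:additive}
The spectrum $\funSah(V)$ is a wedge of copies of $\Sph$, and $[B]\mapsto a_B$ is a natural isomorphism $\tPt(V)\cong\pi_0\funSah(V)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:classical}. The Hurewicz theorem then gives $\pi_0\funSah(V)\cong\mathrm{Hom}(\widetilde H_n(S^V),\St(V))$. Once $V$ is oriented and $B$ is ordered, the degree of $c_B$ is the orientation sign of $B$, so $[B]\mapsto a_B$ becomes the isomorphism of Theorem \ref{thm:classical}. It is natural because $a_B$ was defined without choices.
\end{proof}

\subsection{The product and coproduct}

\begin{proposition}\label{prop:apt}
The operations on $\pi_0\funSah$ satisfy
\[
 a_A\cdot a_B=a_{A\sqcup B},\qquad\delta(a_B)=\sum_{A\subseteq B}a_A\otimes a_{B/A}.
\]
\end{proposition}

\begin{proof}
The monoidal structure on $V\mapsto\Sph^{-V}$ is dual to $S^U\wedge S^V=S^{U\oplus V}$, so a tensor product of classes is represented by the smash product of representing maps. If $A$ and $B$ span orthogonal subspaces, the label \eqref{eq:apt} for $A\sqcup B$ is the sum of the labels for $A$ and for $B$. Since also $c_A\wedge c_B=c_{A\sqcup B}$, the first formula follows.

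For the second, we claim that $\apt_B$ followed by \eqref{eq:coproduct} equals
\begin{equation}\label{eq:factor}
 Q^B\xrightarrow{p^{\wedge B}}\bigvee_{A\subseteq B}Q^A\wedge Q^{B\setminus A}
 \xrightarrow{(\apt_A\wedge\apt_{B/A})_A}\bigvee_{U\subseteq V}C_U(S^1)\wedge C_{V\ominus U}(S^1).
\end{equation}
Here the middle term is $(S^1\vee S^1)^{\wedge B}$, and $B\setminus A$ is identified with $B/A$ by projection. If some $t_b\in\{0,\frac12,1\}$, both maps send $(t_b)$ to the basepoint. Otherwise put $A=\{b:t_b<\frac12\}$ and $U=\langle A\rangle$. The labels \eqref{eq:apt} at $s<\frac12$ are those of the basis $A$. The labels at $s>\frac12$ are those of $B/A$, because for every $J\subseteq B\setminus A$ there is an orthogonal decomposition
\[
 \langle A\sqcup J\rangle=U\oplus\langle\pr_{V\ominus U}J\rangle.
\]
Both maps rescale the positions by $p$, which proves the claim.

The two components of $p$ are homotopic to the identity of $S^1$. So each component of $p^{\wedge B}$ is homotopic to the identity of $Q^B=Q^A\wedge Q^{B\setminus A}$. A stable map to a finite wedge is the sum of its components, so \eqref{eq:factor} gives
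\[
 \delta(a_B)=\sum_{A\subseteq B}\big[(\apt_A\wedge\apt_{B/A})\circ c_B\big].
\]
Finally, fix $A$ and replace each $b\in B\setminus A$ by $b-\tau\pr_{\langle A\rangle}b$, for $0\leq\tau\leq1$. This is a path of bases from $B$ to $A\sqcup B/A$, and so gives a homotopy $c_B\simeq c_A\wedge c_{B/A}$. The term indexed by $A$ is therefore $a_A\otimes a_{B/A}$.
\end{proof}

\begin{theorem}\label{thm:pi0}
The assignment $[B]\mapsto a_B$ induces an isomorphism of Hopf algebras $\bigoplus_{n\geq0}\tcP(S^{n-1})\cong\pi_0(\Sah)$.
\end{theorem}

\begin{proof}
On connective spectra, $\pi_0$ preserves colimits and is symmetric monoidal. By Theorem \ref{thm:hopf} and Corollary \ref{cor:additive}, $\pi_0(\Sah)$ is thus a commutative Hopf algebra with underlying group $\colim\pi_0\funSah\cong\colim\tPt$. Its unit and counit are given by the summand $n=0$, and its product and coproduct are \eqref{eq:sah} by Proposition \ref{prop:apt}. In particular, those formulas are well defined and give a Hopf algebra. A bialgebra has at most one antipode, so the antipodes agree as well.
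\end{proof}

\section{Application: a polynomial subalgebra}

We finish by deducing Theorem \ref{C}. Let $H=\pi_*(\Sah)\otimes\Q$, and let $H^{(n)}$ be the part coming from the $n$-th summand of $\Sah$. By Theorem \ref{thm:hopf} and the K\"unneth theorem, $H$ is a bigraded Hopf algebra. Write $\Q^{\det}$ for the determinant representation. The rational homology of $\funSah(\R^n)$ is $\St(\R^n)\otimes\Q^{\det}$ in degree zero, so
\[
 H^{(n)}_m\cong H_m\big(O(n);\St(\R^n)\otimes\Q^{\det}\big).
\]
The next calculation is known \cite{Mal}, \cite[Section 9]{KKMMW}; we include the short proof.

\begin{lemma}\label{lem:low}
We have $H^{(0)}=\Q$ and $H^{(1)}=0$. The group $H^{(2)}_m$ is $\Lambda^{m+1}(\R/\Q)$ for even $m\geq0$ and vanishes for odd $m$.
\end{lemma}

\begin{proof}
For $n\leq1$ the Steinberg module is the trivial module $\Z$, which gives the first two claims. For $n=2$, tensor the exact sequence
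\[
 0\to\St(\R^2)\to\Z[\R\mathrm P^1]\to\Z\to0
\]
with $\Q^{\det}$. The middle term has no homology by Shapiro's lemma, since the stabilizer of a line is finite and contains a reflection. Hence $H^{(2)}_m\cong H_{m+1}(O(2);\Q^{\det})$. This is the group of coinvariants of a reflection acting on
\[
 H_{m+1}(SO(2);\Q)\otimes\Q^{\det}\cong\Lambda^{m+1}(\R/\Q)\otimes\Q^{\det}.
\]
The reflection inverts $SO(2)$, so it acts by $(-1)^{m+1}\cdot(-1)=(-1)^m$.
\end{proof}

\begin{corollary}\label{cor:free}
The multiplication map $\Sym(H^{(2)})\to H$ is injective. In particular $\widetilde K_{2m}(\mathcal P^{S^{2k+1}}_{O(2k+2)})\neq0$ for all $m,k\geq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:low}, $H^{(2)}$ consists of primitive elements and is concentrated in even degrees. So for $x_1,\dots,x_k\in H^{(2)}$, the component in $(H^{(2)})^{\otimes k}$ of the iterated coproduct of $x_1\cdots x_k$ is
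\[
 \sum_{\sigma\in\Sigma_k}x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(k)}.
\]
Over $\Q$, symmetrization is injective on $\Sym^k$. Hence $\Sym^k(H^{(2)})\to H^{(2k)}$ is injective for each $k$, and different $k$ land in different summands. For the last claim, multiply a nonzero class in $H^{(2)}_{2m}$ by the $k$-th power of a nonzero class in $H^{(2)}_0$.
\end{proof}

\end{document}
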